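\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\pd}{\partial}
\begin{document}

\begin{center}
{\Large Three-dimensional Riemann spaces with an integrable Lam\'e equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The relation between (2+1)-dimensional soliton equations and flat
three-dimensional space is studied for arbitrary Riemann spaces. We prove that
the Lam\'e equation of such a space has a nontrivial first-order Lax
representation of Zakharov--Shabat type if and only if the space is locally
conformally flat. The matrices may have any size, and their entries any
differential order. The obstruction is the Cotton--York tensor, which also
gives global restrictions on triply orthogonal systems.
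\end{abstract}

\tableofcontents

\section{Introduction}

Many soliton equations in 1+1 dimensions are structure equations of surfaces.
Myrzakul and Myrzakulov \cite{MM} proposed that in 2+1 dimensions this role
belongs to the intrinsic geometry of three-dimensional Riemann spaces. They
worked in flat space and found two kinds of integrable reductions of its frame
equations. One is governed by the Ishimori and Davey--Stewartson equations. The
other is the Lam\'e equation of orthogonal coordinates.

The flat Lam\'e equation is classical \cite{Da}. It was integrated by the
dressing method \cite{Za} and by algebraic geometry \cite{Kr}, and these methods
extend to constant curvature \cite{Za,Dr,BR}. These works, like the recent paper
\cite{XFP}, rest on the Darboux system, which holds when the curvature is
diagonal in the chosen coordinates. On the other hand, DeTurck and Yang
\cite{DY} proved that every smooth three-dimensional metric has orthogonal
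coordinates near each point. So every Riemann space has its own Lam\'e equation,
a determined system in three independent variables. We ask for which spaces it
is integrable. We know of no earlier answer.

\begin{theorem}\label{main}
Let $V$ be a smooth oriented three-dimensional Riemann space, $Y$ its
Cotton--York tensor, and $p\in V$.
\begin{enumerate}
\item[(i)] If $Y=0$ near $p$, the Lam\'e equation of $V$ has a Lax
representation which is nontrivial at generic jets over $p$.
\item[(ii)] If $Y(p)\ne0$, every Lax representation of this equation is trivial
at every jet over $p$.
\end{enumerate}
Thus nontrivial Lax representations exist over all points of $V$ if and only if
$V$ is locally conformally flat.
\end{theorem}

Here a Lax representation is a first-order matrix system of Zakharov--Shabat
type \cite{ZS} with diagonalizable leading part. It is trivial if its gauge
invariants do not depend on the solution. The exact definitions are in
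Section~5.1. Part (i) follows at once from the classical theory, and the new
result is (ii). We also show that the Ishimori reduction of \cite{MM} exists in
every space (Section~3.1), and obtain integral identities for triply orthogonal
systems (Theorem~\ref{global}).

The proof of (ii) uses several earlier ideas. Extracting conserved densities
from a formal diagonalization of the linearized equation belongs to the symmetry
approach \cite{MSS}. Testing integrability by the extension needed to solve a
variational equation is the idea of \cite{MR}. Gauge-invariant tests for fake
Lax pairs appear in \cite{Ma,Sa}, and Lemma~\ref{ost} adapts an argument of
Ostrowski \cite{Os}. For dispersionless equations, Lax pairs are related to a
different conformal structure, that of the symbol \cite{CK}.

\section{Three-dimensional Riemann space}

Let $g$ be the positive definite metric of $V$, and let
$P=\mathrm{Ric}-\frac14\mathrm{Scal}\,g$ be the Schouten tensor. For a positive
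orthonormal frame, and $(i,j,k)$ a cyclic permutation of $(1,2,3)$, the
Cotton--York tensor is given by
\begin{equation}\label{Y}
Y(e_i,\cdot)=(\nabla_{e_j}P)(e_k,\cdot)-(\nabla_{e_k}P)(e_j,\cdot).
\end{equation}
It is symmetric and trace-free. It vanishes identically if and only if $V$ is
locally conformally flat (see \cite{Mo}).

Let $r(x_1,x_2,x_3)$ be a positively oriented local parametrization of $V$, and
put $r_i=\pd_i r$. The \emph{Lam\'e equation of $V$} is
\begin{equation}\label{lame}
g(r_i,r_j)=0,\qquad i\ne j .
\end{equation}
Put $H_i=|r_i|$, $e_i=r_i/H_i$ and $\beta_{ij}=\pd_iH_j/H_i$ for $i\neq j$. We
write $P_{ij}$, $Y_{ij}$ for components in the frame $e_i$, and there is no
summation convention. For distinct $i,j,k$ the frame satisfies
\begin{equation}\label{frame}
\nabla_{r_j}e_i=\beta_{ij}e_j,\qquad
\nabla_{r_i}e_i=-\beta_{ji}e_j-\beta_{ki}e_k .
\end{equation}
The standard formulas for the curvature of a diagonal metric read
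\begin{align}
\pd_k\beta_{ij}&=\beta_{ik}\beta_{kj}-H_jH_kP_{ik},\label{c1}\\
\pd_i\beta_{ij}+\pd_j\beta_{ji}+\beta_{ki}\beta_{kj}
&=-H_iH_j(P_{ii}+P_{jj}).\label{c2}
\end{align}
For $P=0$ this is the system (192) of \cite{MM}.

Let $\E$ be the space of infinite jets which satisfy (\ref{lame}) and all its
differential consequences. A \emph{local function} is a smooth complex function,
on an open subset of $\E$, of $x$ and finitely many derivatives of $r$. The
total derivatives $D_1,D_2,D_3$ act on local functions and commute. Statements
about $\E$ are local, and we shrink open sets when necessary.

\section{Integrable reductions}

\subsection{The Ishimori equation}

Let ${\bf S}$, with $|{\bf S}|=1$, solve the Ishimori equation
\[
{\bf S}_t={\bf S}\wedge({\bf S}_{xx}+\alpha^2{\bf S}_{yy})
+u_y{\bf S}_x+u_x{\bf S}_y,\qquad
u_{xx}-\alpha^2u_{yy}=-2\alpha^2{\bf S}\cdot({\bf S}_x\wedge{\bf S}_y)
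\]
near the origin. Take any orthonormal frame $E_1,E_2,E_3$ near $p\in V$. Choose
an immersed surface $r_0(y,t)$ with $r_0(0,0)=p$ which is transversal to
$\sum S_a(0)E_a$, and solve
\[
r_x=\sum_a S_aE_a(r),\qquad r(0,y,t)=r_0(y,t).
\]
By the inverse function theorem, $(x,y,t)$ are coordinates near $p$. In them
$g_{11}=1$, and the unit vector $r_x$ has components ${\bf S}$. For a parallel
frame in flat space this is the formula $r=\pd_x^{-1}{\bf S}+r_0$ of \cite{MM},
and transversality makes the resulting metric nondegenerate.

So this reduction exists in every Riemann space and does not restrict the
curvature. Equation (\ref{lame}), in contrast, involves no auxiliary frame and
is determined by the metric alone.

\subsection{The Lam\'e equation in a conformally flat space}

Let $g=e^{2f}g_0$ with $g_0$ flat. Then $g$ and $g_0$ have the same equation
(\ref{lame}). The rotation coefficients $\hat\beta_{ij}$ of
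$\hat H_i=e^{-f(r)}H_i$ satisfy the Darboux system
$D_k\hat\beta_{ij}=\hat\beta_{ik}\hat\beta_{kj}$. This is the compatibility
condition of
\begin{equation}\label{flatlax}
D_i\psi_j=\hat\beta_{ij}\psi_i,\qquad i\ne j .
\end{equation}
The gauge invariant $\hat\beta_{12}\hat\beta_{21}$ depends on the solution. With
the definitions of Section~5.1, this proves Theorem~\ref{main}(i).

\section{Diagonal metrics}

\subsection{Conservation laws with a source}

Define
\[
X_{ij}=\beta_{ij}\beta_{ji}-H_iH_jP_{ij},\qquad i\neq j.
\]
In flat space $\pd_kX_{ij}$ is symmetric in $i,j,k$. These are the classical
conservation laws of the Darboux system \cite{Da,XFP}. In general, (\ref{c1})
gives $\pd_2(\beta_{13}\beta_{31})-\pd_3(\beta_{12}\beta_{21})=\Lambda$, where
\[
\Lambda=H_2H_3(\beta_{21}P_{13}-\beta_{31}P_{12})
+H_1(H_3\beta_{12}-H_2\beta_{13})P_{23}.
\]
From (\ref{Y}) and (\ref{frame}) we find
\begin{align*}
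H_1H_2H_3Y_{11}&=H_1H_3(\pd_2P_{13}-\beta_{32}P_{12}-\beta_{12}P_{23})
-H_1H_2(\pd_3P_{12}-\beta_{23}P_{13}-\beta_{13}P_{23})\\
&=\pd_2(H_1H_3P_{13})-\pd_3(H_1H_2P_{12})-\Lambda .
\end{align*}
Hence
\begin{equation}\label{bal}
D_3X_{12}-D_2X_{13}=F,\qquad F:=H_1H_2H_3Y_{11},
\end{equation}
and the same holds after a cyclic permutation of the indices.

\subsection{Closed surfaces and closed spaces}

\begin{theorem}\label{global}
(a) Let a closed oriented surface $\Sigma$ with unit normal $n$ be a level set
of a function $x_1$ with $dx_1\neq0$. If the level sets of $x_1$ form one family
of a triply orthogonal system near $\Sigma$, then
\[
\int_\Sigma |dx_1|^{-1}\,Y(n,n)\,dA=0 .
\]
(b) If $V$ is closed and carries three mutually orthogonal smooth foliations by
surfaces, with unit normals $e_i$, then $\int_VY(e_i,e_i)\,dV=0$ for each $i$.
\end{theorem}

\begin{proof}
The form $\Theta=X_{12}dx_2+X_{13}dx_3$ does not change when $x_2$ and $x_3$ are
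separately reparametrized or are interchanged. So it is globally defined on
$\Sigma$, where $d\Theta=-H_1Y_{11}dA$ by (\ref{bal}). The form
$dx_1\wedge\Theta$ is also independent of the parameter $x_1$, and its
differential is $Y_{11}dV$. Both claims follow from Stokes' theorem.
\end{proof}

For example, take the Heisenberg metric $dx^2+dy^2+\theta^2$, where
$\theta=dz-x\,dy$ and $y,z\in\mathbb R/\mathbb Z$. Here
$P=\theta\otimes\theta-\frac38g$ and $|Y(\pd_x,\pd_x)|=\frac12$. Therefore no
torus $x=\mathrm{const}$ is a level surface as in (a). This persists under small
perturbations of the metric and of the torus. Thus the local theorem of
\cite{DY} fails along a prescribed closed surface.

\subsection{Primitives of the source}

The next two lemmas are proved in the Appendix. In both we work on an open
subset of $\E$ where $Y_{11}\ne0$.

\begin{lemma}\label{indep}
Let $R=\sum c_{ij}(x_1,x_2)D_1^iD_2^j$ be a differential operator. If $RF=D_3G$
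for a local function $G$, then $R=0$, and $G$ is locally a function of
$x_1,x_2$.
\end{lemma}

An \emph{extension of rank $d$} is obtained by adjoining $d$ real variables
$\zeta$ to $\E$. Their derivatives $D_3\zeta$ are prescribed smooth functions of
$\zeta$ and of finitely many jet variables.

\begin{lemma}\label{ost}
If $m$ distinct derivatives $D_1^iD_2^jF$ have $D_3$-primitives in an extension
of rank $d$, then $m\le d$.
\end{lemma}

\subsection{The linearized equation}

For a variation $\delta r=\sum\eta_ir_i$, equation (\ref{lame}) gives
\begin{equation}\label{lin}
H_j^2D_i\eta_j+H_i^2D_j\eta_i=0,\qquad i\ne j .
\end{equation}
In the next four formulas $(i,j,k)$ is cyclic. We can write (\ref{lin}) as
\begin{equation}\label{eta}
D_j\eta_i=-\frac{H_j}{H_i}\varphi_k,\qquad
D_k\eta_i=\frac{H_k}{H_i}\varphi_j .
\end{equation}
Put $q_k=H_k^{-1}D_k\log(H_i/H_j)$. The compatibility conditions of (\ref{eta})
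are
\[
(H_j^{-1}D_j+q_j)\varphi_j+(H_k^{-1}D_k-q_k)\varphi_k=0 .
\]
These three equations are equivalent to
\begin{equation}\label{phi}
D_k\varphi_k=H_k(q_i\varphi_i-q_j\varphi_j).
\end{equation}

We solve this system in formal symbols. Let $\xi=(\xi_1,\xi_2)$ range over an
open cone $\Gamma$ on which $\xi_1\xi_2\ne0$. A \emph{symbol} is a series
$s=\sum_{n\le n_0}s_n$, where $s_n$ is a local function depending smoothly on
$\xi$ and homogeneous of degree $n$. Symbols have the usual associative product
\[
s\circ s'=\sum_{a,b\geq0}\frac1{a!\,b!}\,
\pd_{\xi_1}^a\pd_{\xi_2}^bs\cdot D_1^aD_2^bs' .
\]
For a symbol $Q$ of degree $-1$, set
\begin{equation}\label{DD}
\DD_is=\xi_i\circ s=\xi_is+D_is\quad(i=1,2),\qquad
\DD_3s=D_3s+s\circ Q .
\end{equation}
These operators commute and obey the Leibniz rule for multiplication by local
functions. The operators $\DD_1,\DD_2$ are invertible, and $\DD_3$ does not
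raise the degree.

Replace $D_i$ by $\DD_i$ on the unknowns in (\ref{phi}), and put $\varphi_3=1$.
The equations with $k=1,2$ determine recursively
\[
\varphi_1=-H_1q_3/\xi_1+\cdots,\qquad \varphi_2=H_2q_3/\xi_2+\cdots .
\]
The equation with $k=3$ holds if we define
$Q=H_3(q_1\varphi_1-q_2\varphi_2)$. For each $i$, one equation in (\ref{eta})
determines $\eta_i$ by inverting $\DD_1$ or $\DD_2$. The other then holds, by
compatibility and the injectivity of that operator. We obtain a solution of
(\ref{lin}) with
\begin{equation}\label{lead}
\eta=\Bigl(-\frac{H_2}{H_1\xi_2},\ \frac{H_1}{H_2\xi_1},\ 0\Bigr)
+\text{terms of degree}\le-2 .
\end{equation}
By the chain rule it defines a derivation $\delta$ from local functions to
symbols, with $\delta x_i=0$ and $\delta D_i=\DD_i\delta$.

We need the leading term of $Q$. With $\lambda_{ij}=D_i\log H_j$, equation
(\ref{c1}) gives
\[
D_1D_3\log H_2=\lambda_{31}\lambda_{12}+\lambda_{13}\lambda_{32}
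-\lambda_{12}\lambda_{32}-H_1H_3P_{13}.
\]
Also $-H_1H_3q_1q_3=(\lambda_{13}-\lambda_{12})(\lambda_{31}-\lambda_{32})$ and
$\lambda_{13}\lambda_{31}=\beta_{13}\beta_{31}$. Combining these with the same
formulas with $1$ and $2$ interchanged, we get
\begin{equation}\label{Q}
Q_{-1}=\frac{X_{13}-D_3D_1\log H_2}{\xi_1}
+\frac{X_{23}-D_3D_2\log H_1}{\xi_2}.
\end{equation}

\begin{lemma}\label{faith}
Let a local function $I$ have nonzero differential along the fibres
$x=\mathrm{const}$ on an open set $U$. After a cyclic renumbering of the $x_i$,
there is a point of $U$ at which $\delta I\ne0$ for generic $\xi$.
\end{lemma}

\begin{proof}
The linearization of $I$ is $L\eta$, where $L$ is a row of total differential
operators. Let $l(\xi_1,\xi_2,\xi_3)$ be its principal symbol, and let $\sigma$
be the symbol matrix of (\ref{lin}). Then $\det\sigma$ is a nonzero multiple of
$\xi_1\xi_2\xi_3$.

Suppose that, throughout $U$, $l$ annihilates $\ker\sigma$ on all three planes
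$\xi_k=0$. Then $l\operatorname{adj}\sigma$ vanishes on these planes, so it is
divisible by $\det\sigma$. Hence $l=l'\sigma$ with $l'$ polynomial, and we can
lower the order of $L$ by means of (\ref{lin}). This process cannot end with
$L=0$, because the differential of $I$ along the fibres is nonzero.

So at some stage $l$ does not annihilate $\ker\sigma$ on one of the planes, say
$\xi_3=0$. For $\xi_1\xi_2\neq0$ this kernel is spanned by the leading term of
(\ref{lead}). Thus $\delta I$ has a nonzero leading term.
\end{proof}

\section{On the Lax representation of the Lam\'e equation}

\subsection{Definitions}

Let $\kappa_1,\dots,\kappa_N$ be closed complex 1-forms on the $x$-space,
nonzero and pairwise independent at each point. Consider the linear system
\begin{equation}\label{lax}
\kappa_a\wedge\Bigl(d\psi_a-\sum_b\omega_{ab}\psi_b\Bigr)=0,
\qquad\psi_a\in\mathbb C^{n_a}.
\end{equation}
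Here $d=\sum dx_i\,D_i$, and the $\omega_{ab}$ are matrix 1-forms whose
coefficients are arbitrary local functions. They may depend on a spectral
parameter, whose value we fix. We call (\ref{lax}) a \emph{Lax representation}
if it is compatible on $\E$, that is, if cross-differentiation gives no new
relation on $\psi$.

This class contains (\ref{flatlax}), with $\kappa_a=dx_a$. It also contains
every compatible pair
\[
\Psi_y=A\Psi_x+M\Psi,\qquad\Psi_t=A'\Psi_x+M'\Psi ,
\]
where $x,y,t$ are any coordinates on the $x$-space, $M,M'$ are local, and $A,A'$
are constant commuting diagonalizable matrices. Indeed, take
$\kappa_a=dx+\alpha_ady+\alpha_a'dt$, where $(\alpha_a,\alpha'_a)$ runs over the
distinct joint eigenvalues.

Apply $d$ to (\ref{lax}) and substitute
$d\psi_b=\sum_c\omega_{bc}\psi_c+\kappa_b\chi_b$, with $\chi_b$ free. The
coefficient of $\chi_b$ shows that $\omega_{ab}\equiv B_{ab}\kappa_b$ modulo
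$\kappa_a$ for $a\ne b$, for some local matrices $B_{ab}$. Put $B_{aa}=0$ and
$\omega_a=\omega_{aa}$. For an $n_a\times n_c$ matrix $Z$ put
$\nabla Z=dZ-\omega_aZ+Z\omega_c$. The remaining conditions are
\begin{gather}
\kappa_a\wedge(d\omega_a-\omega_a\wedge\omega_a)=0,\label{k1}\\
\nabla_TB_{ac}=\sum_b\kappa_b(T)B_{ab}B_{bc}\qquad
(a\neq c,\ \ T\in\ker\kappa_a\cap\ker\kappa_c).\label{k2}
\end{gather}
They imply
\begin{equation}\label{k3}
\kappa_a\wedge\sum_b\nabla(B_{ab}B_{ba})\wedge\kappa_b=0,
\end{equation}
because the cubic terms obtained from (\ref{k2}) cancel in pairs.

The gauge transformations are $\psi_a\mapsto g_a\psi_a$. An \emph{invariant} is
a gauge-invariant rational function of the entries of $B_{ab}$, of
$\omega_a|_{\ker\kappa_a}$ and of their derivatives, with coefficients depending
on $x$. The traces $\operatorname{tr}(B_{ab}B_{bc}\cdots B_{sa})$ are examples.
The representation is \emph{nontrivial} at a point of $\E$ if some invariant has
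nonzero differential there along the fibre $x=\mathrm{const}$. Otherwise it is
\emph{trivial} there.

We now prove Theorem~\ref{main}(ii). Suppose that $Y(p)\neq0$ and that an
invariant $I$ makes (\ref{lax}) nontrivial at a jet over $p$. Pass to a nearby
open set $U$ on which $Y_{11}Y_{22}Y_{33}\ne0$, the fibre differential of $I$ is
nonzero, and each $\kappa_a(\pd_i)$ vanishes either everywhere or nowhere. By
Lemma~\ref{faith} we may assume that $\delta I\ne0$.

For a vector field $T=\sum T^i\pd_i$ write $\xi(T)=\xi_1T^1+\xi_2T^2$. We shall
use finitely many fields $T$ that are nowhere parallel to $\pd_3$. Shrinking $U$
and $\Gamma$ around a point where $\delta I\neq0$, we arrange that $\xi(T)\ne0$
for all of them. On symbols, $\nabla$ is defined with $\DD_i$ in place of $D_i$.
For such $T$ the operator $\nabla_T$ is then multiplication by $\xi(T)$ plus an
operator which does not raise the degree. In particular it is invertible.

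\subsection{Variation of the linear problem}

Choose fields $T,T'$ spanning $\ker\kappa_a$, with $\xi(T)\ne0$. Define
$\gamma_a$ by $\nabla_T\gamma_a=\delta\omega_a(T)$. By (\ref{k1}) and its
variation, the form $\nu=\delta\omega_a-\nabla\gamma_a$ is $\nabla$-closed on
$\ker\kappa_a$. Since $\nu(T)=0$, this gives $(\nabla_T-f)\nu(T')=0$, where $f$
is the $T'$-component of $[T,T']$. Hence $\nu(T')=0$, and so
$\delta\omega_a=\nabla\gamma_a$ on $\ker\kappa_a$.

Now subtract the gauge variation generated by the $\gamma_a$, putting
\[
\mu_{ab}=\delta B_{ab}-\gamma_aB_{ab}+B_{ab}\gamma_b .
\]
Gauge variations solve the linearization of (\ref{k2}). Therefore
\begin{equation}\label{mu}
\nabla_T\mu_{ac}=\sum_b\kappa_b(T)(\mu_{ab}B_{bc}+B_{ab}\mu_{bc})
\qquad(a\neq c,\ \ T\in\ker\kappa_a\cap\ker\kappa_c).
\end{equation}
If all $\mu_{ab}$ vanished, gauge invariance would give $\delta I=0$. So there
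is a highest degree $n$ which occurs in the $\mu_{ab}$. Denote their components
of degrees $n$ and $n-1$ by $m_{ab}$ and $m'_{ab}$. On these components, which
are local functions, $\nabla$ has its original meaning.

\subsection{The two leading degrees}

Let $\Pi=\{a:\kappa_a(\pd_3)=0\}$. For $a\in\Pi$ the coefficients of $\kappa_a$
depend only on $x_1,x_2$, since $\kappa_a$ is closed. Put
\[
T_a=\kappa_a(\pd_2)\pd_1-\kappa_a(\pd_1)\pd_2,\qquad
\tau_{as}=\frac{\kappa_s(T_a)}{\xi(T_a)}\qquad(a,s\in\Pi).
\]
Then $D_3\tau_{as}=0$ and $\tau_{aa}=0$.

If $a$ and $c$ are not both in $\Pi$, the field $T$ in (\ref{mu}) is not
parallel to $\pd_3$. The terms of degree $n+1$ then give $m_{ac}=0$.

Next let $a\in\Pi$ and $b\notin\Pi$. For the pairs $(a,b)$ and $(b,a)$ use
$T=T_a-\kappa_b(T_a)\kappa_b(\pd_3)^{-1}\pd_3$. The terms of degree $n$ give
\begin{equation}\label{mixed}
m'_{ab}=\sum_{s\in\Pi}\tau_{as}m_{as}B_{sb},\qquad
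m'_{ba}=\sum_{s\in\Pi}\tau_{as}B_{bs}m_{sa}.
\end{equation}

Finally let $a,c\in\Pi$ be distinct and take $T=\pd_3$. Only $b\notin\Pi$
contribute to (\ref{mu}). By (\ref{DD}), the degrees $n$ and $n-1$ give
\begin{equation}\label{pure}
\nabla_3m_{ac}=0,\qquad
\nabla_3m'_{ac}+Q_{-1}m_{ac}
=\sum_{b\notin\Pi}\kappa_b(\pd_3)(m'_{ab}B_{bc}+B_{ab}m'_{bc}).
\end{equation}
Substitute (\ref{mixed}) into (\ref{pure}). By (\ref{k2}), for distinct
$s,c\in\Pi$ the sum $\sum_b\kappa_b(\pd_3)B_{sb}B_{bc}$ equals $\nabla_3B_{sc}$.
For $s=c$ denote this sum by $\rho_c$. We obtain
\begin{equation}\label{key}
Q_{-1}m_{ac}=\tau_{ac}m_{ac}\rho_c+\tau_{ca}\rho_am_{ac}-\nabla_3K,
\end{equation}
where
\[
K=m'_{ac}-\sum_{s\in\Pi\setminus\{a,c\}}
(\tau_{as}m_{as}B_{sc}+\tau_{cs}B_{as}m_{sc}).
\]
By the choice of $n$, we can fix $a,c\in\Pi$ and a smaller open set on which
$m_{ac}\ne0$.

\subsection{Counting the nonlocal variables}

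For $s=a$ and $s=c$ adjoin an invertible matrix $\Psi_s$ and a matrix $W_s$,
both of size $n_s\times n_s$, subject to
\[
d\Psi_s=\omega_s\Psi_s,\qquad
dW_s=\Psi_s^{-1}\Bigl(\sum_bB_{sb}B_{bs}\kappa_b\Bigr)\Psi_s
\qquad\text{on }\ker\kappa_s .
\]
These equations are compatible by (\ref{k1}) and (\ref{k3}). Choose
$i\in\{1,2\}$ with $\kappa_s(\pd_i)\neq0$, and adjoin also
$D_i^\ell\Psi_s$ and $D_i^\ell W_s$ as free variables of \emph{level} $\ell$.
The equations determine all other derivatives, so $D_1,D_2,D_3$ extend to
commuting derivations.

The derivation $D_3$ does not raise the level, and $D_1,D_2$ raise it by at most
one. Hence the variables of level at most $\ell$ form an extension of rank
$C(\ell+1)$, where $C=4(n_a^2+n_c^2)$.

Put $\tilde m=\Psi_a^{-1}m_{ac}\Psi_c$. By (\ref{pure}) and (\ref{key}),
\[
D_3\tilde m=0,\qquad
Q_{-1}\tilde m=D_3\bigl(\tau_{ac}\tilde mW_c+\tau_{ca}W_a\tilde m
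-\Psi_a^{-1}K\Psi_c\bigr).
\]
Dividing by a nonzero entry of $\tilde m$, we see that $Q_{-1}$ has a
$D_3$-primitive of level $0$. Apply this to two nearby nonproportional values of
$\xi$. By (\ref{Q}), we get $X_{13}=D_3J$ with $J$ of level $0$. Now
(\ref{bal}) gives
\[
F=D_3(X_{12}-D_2J).
\]
So all $D_1^iD_2^jF$ with $i+j\le\ell$ have primitives of level at most
$\ell+1$. Lemma~\ref{ost} yields
\[
\tfrac12(\ell+1)(\ell+2)\le C(\ell+2)\qquad\text{for every }\ell .
\]
This is false for $\ell\ge2C$, and Theorem~\ref{main} is proved. \qed

\section{Conclusion}

We have determined how far the flat constructions of \cite{MM} extend to curved
spaces. The Ishimori reduction extends to all of them. The Lam\'e equation has
local solutions in every space, but has a nontrivial Lax representation exactly
in the conformally flat ones. The reason is a difference in growth. A linear
problem supplies a number of nonlocal variables which is linear in the order,
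while a nonzero source in (\ref{bal}) requires a quadratic number.

The theorem concerns the full equation (\ref{lame}) and linear problems of the
form (\ref{lax}). It does not exclude integrable subfamilies of solutions. We
have not treated linear problems which cannot be brought to this form, such as
those with nondiagonalizable or solution-dependent leading matrices.

\section{Appendix: proofs of Lemmas 1 and 2}

\subsection{Coordinates on $\E$}

The \emph{surface variables} are $x$, $r$, the frame $(e_i)$, and
\begin{gather*}
s_a=D_1^aH_1,\quad t_a=D_2^aH_2,\quad
y_a=D_1^a\beta_{31},\quad z_a=D_2^a\beta_{32},\\
w_{ab}=D_1^aD_2^b\beta_{12},\quad w'_a=D_1^a\beta_{21}\qquad(a,b\ge0).
\end{gather*}
The \emph{velocity variables} are $h=H_3$, $u_a=D_1^a\beta_{13}$ and
$v_a=D_2^a\beta_{23}$. The surface variables, together with $D_3^c$ of the
velocity variables ($c\geq0$), are coordinates on $\E$.

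Indeed, (\ref{frame})--(\ref{c2}) express all derivatives of $r$ through them.
At order $n+1$ in $r$ there are $3(n+2)$ of them. The prolongations of
(\ref{lame}) are independent because $\det\sigma\not\equiv0$, so they leave
exactly $3\binom{n+3}2-3\binom{n+2}2=3(n+2)$ derivatives of this order free.

Give weight $0$ to $x,r,(e_i),h$, weight $a$ to $s_a,t_a$, weight $a+1$ to
$y_a,z_a,w'_a,u_a,v_a$, and weight $a+b+1$ to $w_{ab}$. By a polynomial we mean
a polynomial in the variables of positive weight, with coefficients smooth in
those of weight $0$. Total derivatives raise the weight by at most one.

Equations (\ref{frame})--(\ref{c2}) give $D_3r=he_3$,
$\nabla_{r_3}e_1=u_0e_3$, $\nabla_{r_3}e_2=v_0e_3$, and
\begin{equation}\label{tab}
\begin{aligned}
D_3s_a&=D_1^a(hy_0),& D_3t_a&=D_2^a(hz_0),\\
D_3y_a&=-u_{a+1}-D_1^a(v_0w'_0)+\cdots,\quad&
D_3z_a&=-v_{a+1}-D_2^a(u_0w_{00})+\cdots,\\
D_3w_{ab}&=D_1^aD_2^b(u_0z_0)+\cdots,& D_3w'_a&=D_1^a(v_0y_0)+\cdots,\\
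D_1h&=H_1u_0,& D_2h&=H_2v_0,\\
D_2u_0&=w_{00}v_0+\cdots,& D_1v_0&=w'_0u_0+\cdots,\\
D_2y_0&=z_0w'_0+\cdots,& D_1z_0&=y_0w_{00}+\cdots .
\end{aligned}
\end{equation}
The dots stand for curvature terms, whose weight is lower by at least two. The
derivative $D_3$ of each surface variable other than $x_3$ is linear and
homogeneous in the velocities. So on functions of the surface variables
\[
D_3=\frac{\pd}{\pd x_3}+hW+\sum_a(u_aU_a+v_aV_a),
\]
where $W,U_a,V_a$ are vector fields in the surface variables. The fields $U_a$
and $V_a$ lower the weight by at least $a$.

\subsection{Proof of Lemma 1}

Let $n$ be the order of $R$, with $n=0$ if $R=0$. We have
\[
RF=hf+\sum_a(u_af_a+v_af'_a),
\]
where $f,f_a,f_a'$ are polynomials in the surface variables. The weight of $f$
is at most $n$, and that of $f_a,f_a'$ is at most $n-a-1$.

Suppose that $G$ depends on $D_3^c$ of some velocity, with $c\geq0$ maximal.
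Then $D_3G$ depends on $D_3^{c+1}$ of that velocity, while $RF$ does not. So $G$
is a function of the surface variables, and
\[
\pd G/\pd x_3=0,\qquad WG=f,\qquad U_aG=f_a,\qquad V_aG=f'_a .
\]

\emph{Step 1: $G$ depends on no variable of weight at least $\max(n,1)$.}
Otherwise let $M\geq\max(n,1)$ be the largest weight of a variable on which $G$
depends. Then $U_MG=V_MG=0$. For $a+b=M$ we have
$[U_a,V_b]G=U_af'_b-V_bf_a=0$, since this polynomial has weight at most
$n-1-M<0$. In the same way $[U_0,U_M]G=[V_0,V_M]G=0$.

All these fields annihilate the variables of weight less than $M$. By
(\ref{tab}), for $a\geq1$ the fields $U_a$ and $V_a$ act on the variables of
weight $a$ as $-\pd/\pd y_{a-1}$ and $-\pd/\pd z_{a-1}$. In particular $G$ does
not depend on $y_{M-1},z_{M-1}$. On the other variables of weight $M$, the
brackets are therefore determined by the terms of (\ref{tab}) of the form ($u$
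or $v$) times ($y$ or $z$). These terms are
\begin{gather*}
u_az_b\ \text{ in }D_3w_{ab},\qquad v_0y_{M-1}\ \text{ in }D_3w'_{M-1},\\
H_1\sum_{j\ge1}\tbinom Mj u_{j-1}y_{M-j}\ \text{ in }D_3s_M,\qquad
H_2\sum_{j\ge1}\tbinom Mj v_{j-1}z_{M-j}\ \text{ in }D_3t_M .
\end{gather*}
Hence, acting on $G$,
\begin{gather*}
[U_a,V_{M-a}]=\frac{\pd}{\pd w_{a,M-1-a}}\quad(0\le a<M),\qquad
[U_M,V_0]=-\frac{\pd}{\pd w'_{M-1}},\\
[U_0,U_M]=MH_1\frac{\pd}{\pd s_M},\qquad
[V_0,V_M]=MH_2\frac{\pd}{\pd t_M}.
\end{gather*}
So $G$ depends on no variable of weight $M$, a contradiction.

\emph{Step 2: $n=0$.} Suppose that $n\ge1$. We have $Ws_a=y_a$ and $Wt_a=z_a$,
and $W$ does not raise the weight of any other surface variable. By Step 1, the
only variables of weight $n$ on which $f=WG$ can depend are $y_{n-1}$ and
$z_{n-1}$.

On the other hand, $f=R(H_1H_2Y_{11})$ up to terms of lower weight. Among the
terms of $R$ with $i+j=n$, choose the one with the largest $i$ for which
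$c_{ij}\not\equiv0$. By (\ref{c2}), the term of $D_1^iD_2^jH_1$ which is linear
in the variables of weight $n$ is
\[
s_n\quad(j=0),\qquad H_2w'_{n-1}\quad(j=1),\qquad
-H_2w_{i+1,j-2}\quad(j\geq2).
\]
Call the variable appearing here $\zeta$. Now let $i'+j'=n$ and $i'\le i$. The
corresponding term of $D_1^{i'}D_2^{j'}H_2$ involves only $t_n$ or
$w_{i'-1,j'}$. The derivatives of the frame contribute only $y_{n-1}$,
$z_{n-1}$, and either $w_{i',j'-1}$ (if $j'\ge1$) or $w'_{n-1}$ (if $j'=0$).
None of these is $\zeta$, and $\zeta$ does not occur in $D_1^{i'}D_2^{j'}H_1$
for $i'<i$. Therefore $\pd f/\pd\zeta$ is a nonzero multiple of $c_{ij}Y_{11}$,
a contradiction.

\emph{Step 3.} Now $G$ depends only on $x_1,x_2,r,H_1,H_2$ and the frame, and
$U_0G=V_0G=0$. On these variables $U_0$ and $V_0$ are the infinitesimal
rotations of the frame about $e_2$ and $e_1$. They generate $so(3)$, so $G$ does
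not depend on the frame. The equation $WG=f$ becomes
\[
d_rG(e_3)+y_0\frac{\pd G}{\pd H_1}+z_0\frac{\pd G}{\pd H_2}
=c_{00}H_1H_2Y_{11}.
\]
The coefficients of $y_0,z_0$ show that $G$ does not depend on $H_1,H_2$. Then
the left side is independent of $H_1$, which forces $c_{00}=0$. Finally
$d_rG(e_3)=0$ for an open set of directions $e_3$, so $G$ does not depend on
$r$. \qed

\subsection{Proof of Lemma 2}

Let $F_1,\dots,F_m$ be the given derivatives. They are real, so we may work with
real functions. Let $\E_k=\E\times\mathbb R^k$, with new variables
$J_1,\dots,J_k$ and $D_3J_l=F_l$. We prove two claims by induction, on every
open subset.
\begin{itemize}
\item[$(A_k)$] A function on $\E_k$ annihilated by $D_3$ is locally a function
of $x_1,x_2$.
\item[$(B_k)$] $F_{k+1}$ has no primitive on $\E_k$.
\end{itemize}
Claim $(A_0)$ is Lemma~\ref{indep} with $R=0$.

Assume $(A_k)$, and suppose that $D_3\Phi=F_{k+1}$ on $\E_k$. Since
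$\pd/\pd J_l$ commutes with $D_3$, each $\pd\Phi/\pd J_l$ is a function
$c_l(x_1,x_2)$. Then $G=\Phi-\sum c_lJ_l$ is local and
$D_3G=F_{k+1}-\sum c_lF_l$. This contradicts Lemma~\ref{indep} and proves
$(B_k)$.

Next let $D_3\Phi=0$ on $\E_{k+1}$. If $\pd\Phi/\pd J_{k+1}\ne0$ at some point,
we can solve $\Phi=\mathrm{const}$ for $J_{k+1}$. This gives a primitive of
$F_{k+1}$ on $\E_k$, contrary to $(B_k)$. So $\Phi$ does not depend on
$J_{k+1}$, and $(A_{k+1})$ follows from $(A_k)$.

Finally, let $J_1,\dots,J_m$ be primitives in an extension of rank $d<m$. Take
the least $k$ such that the differentials of $J_1,\dots,J_{k+1}$ in the $d$ new
variables are everywhere dependent. On an open set the first $k$ of them are
independent, and there $J_{k+1}$ is a function of $J_1,\dots,J_k$ and of
finitely many jet variables. This function is a primitive of $F_{k+1}$ on an
open subset of $\E_k$, contrary to $(B_k)$. \qed

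\end{document}
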